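\documentclass[12pt,a4paper]{amsart}

\usepackage[a4paper,margin=1in,includeheadfoot]{geometry}
\usepackage{parskip}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\emptyset}{\varnothing}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[A Short Proof in Rank Two]%
{Coxeter Arrangements and Solomon's Descent Algebra:\\ A Short Proof in Rank Two}
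\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Douglass, Pfeiffer, and R\"ohrle conjectured that the regular character
  and the Orlik-Solomon character of a finite Coxeter group $W$ are parallel
  sums of characters induced from linear characters of centralizers. They
  proved a relative form of this conjecture for the parabolic subgroups of
  rank at most~$2$ of an arbitrary~$W$. In this note we give a short,
  self-contained proof of their theorem. For a dihedral parabolic subgroup of
  order $2m$, both modules in question have the basis $z, \dots, z^{m-1}$,
  with $z^m = -1$ in one and $z^m = 1$ in the other, and the theorem can be
  read off from these bases.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(W,S)$ be a finite Coxeter system, realized as a reflection group on a
Euclidean space $V$ of dimension $|S|$. The reflecting hyperplanes give rise
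to two $W$-modules of dimension $|W|$. One is the space of functions on the
chambers, which affords the regular character $\rho_W$. The other is the
Orlik-Solomon algebra $A(W)$, with character $\omega_W$. Write $\epsilon$
for the sign character of $W$, and $\alpha_w(g)$ for the determinant of
$g \in C_W(w)$ on the fixed space $\Fix(w)$. Building on a conjecture of
Lehrer and Solomon~\cite{LS}, Douglass, Pfeiffer, and
R\"ohrle~\cite{DPR,DPR2} proposed the following.

\begin{Conjecture}\label{conj:abs}
  As $w$ runs over a set $\RR$ of conjugacy class representatives of $W$,
  one can choose linear characters $\widetilde{\varphi}_w$ and
  $\widetilde{\psi}_w = \widetilde{\varphi}_w \epsilon \alpha_w$ of $C_W(w)$
  so that
  \begin{align*}
    \rho_W &= \sum_{w \in \RR} \Ind_{C_W(w)}^W \widetilde{\varphi}_w, &
    \omega_W &= \sum_{w \in \RR} \Ind_{C_W(w)}^W \widetilde{\psi}_w.
  \end{align*}
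\end{Conjecture}

They also formulated a version relative to a parabolic subgroup $W_L$,
recalled below as Conjecture~\ref{conj:rel}. The main theorem of~\cite{DPR}
asserts that the relative version holds for every $W$ when $|L| \leq 2$, and
hence that Conjecture~\ref{conj:abs} holds when $|S| \leq 2$. The formula
for $\omega_W$ had been checked for dihedral groups in~\cite{LS}. The
relative version is also known when all factors of $W_L$ have type
$A$~\cite{DPR2} and, with the help of a computer, when
$|S| \leq 8$~\cite{BDPR}. A general explanation of the twist by
$\epsilon\alpha_w$, in terms of the face algebra of the arrangement and the
homology of its lattice, is provided by work of Aguiar and Mahajan~\cite{AM}
and Brauner~\cite{Brauner}.

The proof in~\cite{DPR} first treats a dihedral group of order $2m$, for even
and odd $m$ separately. It then extends the resulting characters to
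centralizers in $W$, in three cases, using Howlett's
complements~\cite{Howlett} and results of~\cite{DPR2} on the descent algebra.
We give a single computation that covers every $m$ and every ambient group.
It needs none of the results just mentioned, only the basic facts on roots
and chambers in~\cite[Ch.~1]{Humphreys}.

Several ingredients have a history. Calculating with the sign functions of
hyperplanes goes back to Varchenko and Gelfand~\cite{VG}, and their ring is
linked to the descent algebra in~\cite{Brauner}. When $W$ itself is dihedral,
Lemmas~\ref{la:e} and~\ref{la:A} amount to formulas in~\cite[\S5]{DPR},
where eigenvectors of the rotations are also used, for odd $m$. The module in
Corollary~\ref{cor:E} is the space of Lie elements of a rank two arrangement
in the sense of~\cite{AM}. Our proof is shorter for two reasons: an
involution lets us compute the relevant quasi-idempotent directly in the
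ambient group, and one coordinate gives bases of both modules indexed by the
cuspidal elements themselves.

In Sections~\ref{sec:descent} and~\ref{sec:os} we describe the two modules
as spaces of functions. In Section~\ref{sec:strategy} we state the relative
conjecture and explain what kind of basis proves it. In the final section we
write down such bases.

\section{Chambers and the Descent Algebra}
\label{sec:descent}

Let $T$ be the set of reflections of $W$, let $w_0$ be the longest element,
and let $D$ be the open fundamental chamber. For $r \in T$, denote by $H_r$
the reflecting hyperplane and by $\beta_r$ the positive unit root, and put
$\Delta = \{\beta_s : s \in S\}$. All modules are right modules, and
$w^g = g^{-1}wg$. A group that acts on a set acts on the functions on that
set by $(f.g)(v) = f(gv)$. For a finite set $Z$, we write $F_0(Z)$ for the
space of functions $Z \to \CC$ whose values add up to zero.

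For $K \subseteq S$, the set
$W^K = \{w \in W : w\beta_s > 0 \text{ for all } s \in K\}$ is a left
transversal of $W_K = \langle K \rangle$. The sums
$x_K = \sum_{w \in W^K} w$ span Solomon's descent algebra~\cite{Solomon}.
The quasi-idempotents $e_J$ of Bergeron, Bergeron, Howlett, and
Taylor~\cite{BBHT} are defined by the triangular system
\begin{align}\label{eq:def}
  x_K = \sum_{J \subseteq K} m_{KJ}\, e_J, \qquad
  m_{KJ} = \bigl|\{w \in W^K : w\beta_s \in \Delta
  \text{ for all } s \in J\}\bigr|,
\end{align}
in which $m_{KK} \geq 1$. In subscripts we abbreviate $\{s\}$ to $s$. The
first of our two modules is
\begin{align*}
  E_L = e_L\, \CC W_L \subseteq \CC W \qquad (L \subseteq S).
\end{align*}

We identify $w \in W$ with the characteristic function of the chamber
$w^{-1}D$. Then $\CC W$ becomes the space of locally constant functions on
$V \setminus \bigcup_{r \in T} H_r$, and right multiplication by $g \in W$
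becomes $f \mapsto f.g$. For $r \in T$, define such a function by
\begin{align*}
  b_r(v) = \sgn\, (\beta_r, v).
\end{align*}
In the rest of this section, functions are multiplied pointwise and numbers
stand for constant functions. Since $b_s = 1$ on $w^{-1}D$ exactly when
$w\beta_s > 0$, we have $x_K = \prod_{s \in K} \frac12(1 + b_s)$.

\begin{Lemma}\label{la:e}
  We have $|W|\, e_{\emptyset} = 1$, and $2 m_{ss}\, e_s = b_s$ for
  $s \in S$. If $L = \{s,t\} \subseteq S$ and $st$ has order $m \geq 2$, then
  \begin{align*}
    2 m_{LL}\, e_L = \tfrac12 (1 + b_s b_t) - \tfrac1m.
  \end{align*}
\end{Lemma}

\begin{proof}
  As $m_{K\emptyset} = |W|/|W_K|$, the first two formulas are the cases
  $K = \emptyset$ and $K = \{s\}$ of~\eqref{eq:def}.

  We claim that $m_{Ls} = \frac12 m_{ss}$. The set
  $Y = \{w \in W : w\beta_s \in \Delta\}$ has $m_{ss}$ elements, and $m_{Ls}$
  of them satisfy $w\beta_t > 0$. Since $-w_0\Delta = \Delta$, the involution
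  $w \mapsto w_0ws$ preserves~$Y$. For $w \in Y$, the reflection $wsw^{-1}$
  is simple, so it changes the sign of no root other than $\pm w\beta_s$,
  whereas $w_0$ changes the sign of every root. Hence
  $w_0ws\beta_t = w_0(wsw^{-1})w\beta_t$ and $w\beta_t$ have opposite signs,
  which proves the claim. Likewise $m_{Lt} = \frac12 m_{tt}$, and
  so~\eqref{eq:def} yields
  \[
    m_{LL}\, e_L
    = \tfrac14 (1 + b_s)(1 + b_t) - \tfrac14 b_s - \tfrac14 b_t - \tfrac1{2m}
    = \tfrac14 (1 + b_s b_t) - \tfrac1{2m}. \qedhere
  \]
\end{proof}

For $L = \{s,t\}$ as in the lemma, let $\HH_L$ be the set of the $m$
reflecting hyperplanes of $W_L$. They cut $V$ into $2m$ sectors, which $W_L$
permutes transitively. Call the union of two opposite sectors a \emph{double
sector}, and let $\DD_L$ be the set of the $m$ double sectors. We regard
functions on $\DD_L$ as elements of $\CC W$.

\begin{Corollary}\label{cor:E}
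  If $|L| = 2$, then $E_L = F_0(\DD_L)$.
\end{Corollary}

\begin{proof}
  The function $\frac12(1 + b_s b_t)$ is the characteristic function $\chi_Q$
  of one double sector~$Q$. So $E_L$ is spanned by the functions
  $\chi_Q - \frac1m$ for all $Q \in \DD_L$, and these span $F_0(\DD_L)$.
\end{proof}

\section{The Orlik-Solomon Algebra in Degree Two}
\label{sec:os}

The graded algebra $A(W) = \bigoplus_{k=0}^{|S|} A^k$ is the exterior algebra
over $\CC$ on symbols $a_r$, $r \in T$, modulo the relations
\begin{align*}
  \sum_{i=1}^k (-1)^i a_{r_1} \dotsm \widehat{a_{r_i}} \dotsm a_{r_k} = 0
\end{align*}
for distinct reflections $r_1, \dots, r_k$ with linearly dependent roots;
see~\cite[\S3.1]{OT}. The group acts by $a_r.g = a_{r^g}$. Two distinct
positive roots are independent, so the $a_r$ form a basis of $A^1$, and the
relations in degree two are spanned by
\begin{align}\label{eq:os}
  a_q a_r - a_p a_r + a_p a_q = 0
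  \qquad (\beta_p, \beta_q, \beta_r \text{ coplanar}).
\end{align}
Our second module is the span $A_L$ of the products of $|L|$ generators $a_r$
with $r \in T \cap W_L$. This is the Brieskorn component of $A(W)$ at the
subspace $\Fix(W_L)$, and it is stable under $N_W(W_L)$.

\begin{Lemma}\label{la:A}
  If $|L| = 2$, then $A_L \cong F_0(\HH_L)$ as $N_W(W_L)$-modules.
\end{Lemma}

\begin{proof}
  The usual boundary map $\partial(a_q a_r) = a_r - a_q$
  respects~\eqref{eq:os}, so it defines a $W$-homomorphism $A^2 \to A^1$. Fix
  $s \in L$. For $q, r \in T \cap W_L$ we have $a_s (a_r - a_q) = a_q a_r$:
  this is~\eqref{eq:os} if $s, q, r$ are distinct, and is trivial otherwise.
  Thus $a_s \partial(y) = y$ for all $y \in A_L$, and $\partial$ is injective
  on $A_L$. Identifying $a_r$ with the characteristic function of the element
  $H_r$ of $\HH_L$, which is compatible with the action of $N_W(W_L)$, we get
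  $\partial(A_L) = F_0(\HH_L)$.
\end{proof}

\section{The Relative Conjecture and Conjugation Bases}
\label{sec:strategy}

Let $L \subseteq S$. The normalizer $N_W(W_L)$ stabilizes $\Fix(W_L)$ and its
orthogonal complement $V_L$. Denote its determinant characters on these two
spaces by $\alpha_L$ and $\delta_L$, respectively. They take values $\pm1$
and their product is $\epsilon$, so
\begin{align}\label{eq:delta}
  \epsilon \alpha_L = \delta_L.
\end{align}
An element $w \in W_L$ is \emph{cuspidal} in $W_L$ if $\Fix(w) = \Fix(W_L)$.
Then $C_W(w)$ stabilizes $\Fix(W_L)$, whose pointwise stabilizer is
$W_L$~\cite[\S1.12]{Humphreys}. Hence $C_W(w) \subseteq N_W(W_L)$, and
$\alpha_w$ is the restriction of $\alpha_L$.

The space $E_L$ is stable under right multiplication by $N_W(W_L)$. This is
shown for all $L$ in~\cite{DPR2}, and for $|L| \leq 2$ it is visible from
Lemma~\ref{la:e} and Corollary~\ref{cor:E}. As in~\cite{DPR}, let
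$\widetilde{\Phi}_L$ and $\widetilde{\Psi}_L$ be the characters of $N_W(W_L)$
afforded by $E_L$ and $A_L$. The relative conjecture of~\cite[\S4]{DPR} is
the following; its case $L = S$ is stated there as a separate conjecture on
top components.

\begin{Conjecture}\label{conj:rel}
  As $w$ runs over a set $\RR_L$ of representatives of the cuspidal conjugacy
  classes of $W_L$, one can choose linear characters $\widetilde{\varphi}_w$
  and $\widetilde{\psi}_w$ of $C_W(w)$ so that
  \begin{enumerate}
  \item $\widetilde{\Phi}_L = \sum_{w \in \RR_L}
    \Ind_{C_W(w)}^{N_W(W_L)} \widetilde{\varphi}_w$;
  \item $\widetilde{\Psi}_L = \sum_{w \in \RR_L}
    \Ind_{C_W(w)}^{N_W(W_L)} \widetilde{\psi}_w$;
  \item $\widetilde{\psi}_w = \widetilde{\varphi}_w \epsilon \alpha_L$ for
    every $w \in \RR_L$.
  \end{enumerate}
\end{Conjecture}

Let $G$ be a finite group and $\Omega$ a union of conjugacy classes of $G$.
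We call a basis $(y_w)_{w \in \Omega}$ of a $G$-module a \emph{conjugation
basis} if $y_w.g \in \CC y_{w^g}$ for all $w \in \Omega$ and $g \in G$. The
lines $\CC y_w$ belonging to one class are then permuted transitively, and
the stabilizer of $\CC y_w$ is $C_G(w)$, which acts on it by a linear
character $\eta_w$. By the definition of induction, the module has character
\begin{align}\label{eq:ind}
  \sum_{w} \Ind_{C_G(w)}^G \eta_w,
\end{align}
where $w$ runs over representatives of the classes in $\Omega$. Our task is
therefore to find conjugation bases.

\section{The Conjectures in Rank up to \texorpdfstring{$2$}{2}}
\label{sec:proof}

We already have elements $a_r \in A(W)$ and $b_r \in \CC W$ for $r \in T$.
Let $a_1$ be the identity of $A(W)$, and let $b_1$ be the constant
function~$1$.

\begin{Lemma}\label{la:01}
  For $w \in \{1\} \cup T$ and $g \in W$, we have $a_w.g = a_{w^g}$ and
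  $b_w.g = \pm b_{w^g}$. If $g \in C_W(w)$, then the sign is
  $\epsilon(g)\alpha_w(g)$.
\end{Lemma}

\begin{proof}
  For $w = 1$ this is clear, as $\alpha_1 = \epsilon$. For $w \in T$, the
  sign is the one in $g^{-1}\beta_w = \pm\beta_{w^g}$. If $g$ centralizes
  $w$, this is the determinant of $g$ on $\R\beta_w = \Fix(w)^{\perp}$.
\end{proof}

Now let $L = \{s,t\}$, where $st$ has order $m \geq 2$. Identify the
Euclidean plane $V_L$ with $\CC$ so that the reflecting lines of $W_L$ are
the lines $\R e^{\pi i k/m}$. Label each line $\R u$ in $V_L$ by the point
\begin{align*}
  z = u/\bar{u}
\end{align*}
of the unit circle. We represent a hyperplane in $\HH_L$ by its intersection
with $V_L$, and a double sector by the line in $V_L$ that bisects it. As
Figure~\ref{fig:z} illustrates, this identifies
\begin{align*}
  \HH_L = \{z : z^m = 1\}, \qquad \DD_L = \{z : z^m = -1\}.
\end{align*}
An element $g \in N_W(W_L)$ acts on $V_L$ as $u \mapsto \lambda u$ or as
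$u \mapsto \lambda\bar{u}$, with $|\lambda| = 1$, according as $\delta_L(g)$
is $1$ or $-1$. With $\theta(g) = \lambda^2$, it therefore acts on both sets
by
\begin{align}\label{eq:act}
  z \mapsto \theta(g)\, z^{\delta_L(g)}.
\end{align}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
  \fill[gray!25] (0,0) -- (0:1.6) arc (0:60:1.6) -- cycle;
  \fill[gray!25] (0,0) -- (180:1.6) arc (180:240:1.6) -- cycle;
  \foreach \x in {0,60,120} \draw[thick] (\x:-1.7) -- (\x:1.7);
  \foreach \x in {30,90,150} \draw[dashed] (\x:-1.7) -- (\x:1.7);
  \draw[->] (2.4,0) -- (4.6,0) node[midway,above] {$z = u/\bar{u}$};
  \begin{scope}[xshift=6.6cm]
    \draw[gray!40,line width=5pt] (0:1.3) arc (0:120:1.3);
    \draw (0,0) circle (1.3);
    \foreach \x in {0,120,240} \fill (\x:1.3) circle (1mm);
    \foreach \x in {60,180,300} \draw[fill=white] (\x:1.3) circle (1mm);
  \end{scope}
\end{tikzpicture}
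\caption{Hyperplanes ($\bullet$) and double sectors ($\circ$) for $m = 3$.}
\label{fig:z}
\end{figure}

The cuspidal elements of $W_L$ are the rotations $w = (st)^j$ with
$0 < j < m$. For such a $w$, let
\begin{align*}
  a_w = \text{the function $z^j$ on $\HH_L$}, \qquad
  b_w = \text{the function $z^j$ on $\DD_L$}.
\end{align*}
We identify $A_L$ with $F_0(\HH_L)$ by Lemma~\ref{la:A}.

\begin{Proposition}\label{pro:2}
  The $a_w$ form a basis of $A_L$, and the $b_w$ form a basis of $E_L$. For
  $w = (st)^j$ with $0 < j < m$ and $g \in N_W(W_L)$, we have
  \begin{align*}
    a_w.g = \theta(g)^j\, a_{w^g}, \qquad
    b_w.g = \delta_L(g)\, \theta(g)^j\, b_{w^g}.
  \end{align*}
\end{Proposition}

\begin{proof}
  Each of $\HH_L$ and $\DD_L$ is a coset of the group of $m$th roots of
  unity. On such a coset the functions $1, z, \dots, z^{m-1}$ are linearly
  independent, and all but the first have sum zero. With
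  Corollary~\ref{cor:E}, this proves the first assertion.

  If $\delta_L(g) = 1$, then $g$ is a rotation of $V_L$, so $w^g = w$, and
  $z^j.g = \theta(g)^j z^j$ by~\eqref{eq:act}. If $\delta_L(g) = -1$, then
  $g$ is a reflection of $V_L$, so $w^g = (st)^{m-j}$, and
  $z^j.g = \theta(g)^j z^{-j}$. Finally, $z^{-j}$ equals $z^{m-j}$ on $\HH_L$
  and $-z^{m-j}$ on $\DD_L$.
\end{proof}

Whenever $a_w$ and $b_w$ have been defined, let $\widetilde{\psi}_w$ and
$\widetilde{\varphi}_w$ be the characters of $C_W(w)$ on the lines $\CC a_w$
and $\CC b_w$, respectively. By Lemma~\ref{la:01}, Proposition~\ref{pro:2},
and~\eqref{eq:delta},
\begin{align}\label{eq:twist}
  \widetilde{\psi}_w = \widetilde{\varphi}_w \epsilon \alpha_w.
\end{align}
We arrive at the theorem of Douglass, Pfeiffer, and R\"ohrle.

\begin{Theorem}\label{thm:main}
  Conjecture~\ref{conj:rel} is true for every finite Coxeter system $(W,S)$
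  and every $L \subseteq S$ with $|L| \leq 2$.
\end{Theorem}

\begin{proof}
  The $b_w$ and the $a_w$, for $w$ cuspidal in $W_L$, are conjugation bases
  of the $N_W(W_L)$-modules $E_L$ and $A_L$. For $|L| = 2$ this is
  Proposition~\ref{pro:2}. For $|L| \leq 1$ there is only one cuspidal
  element $w$, and $A_L = \CC a_w$, while $E_L = \CC b_w$ by
  Lemmas~\ref{la:e} and~\ref{la:01}. The class of a cuspidal element $w$ is
  $\{w, w^{-1}\}$, both in $W_L$ and in $N_W(W_L)$, and its centralizer in
  $N_W(W_L)$ is $C_W(w)$. Hence~\eqref{eq:ind} gives (i) and (ii),
  and~\eqref{eq:twist} is (iii).
\end{proof}

The same bases settle the absolute conjecture directly.

\begin{Corollary}\label{cor:abs}
  Conjecture~\ref{conj:abs} is true when $|S| \leq 2$.
\end{Corollary}

\begin{proof}
  Take $L = S$. Then $a_w$ and $b_w$ are defined for every $w \in W$, and the
  $a_w$ form a basis of $A(W)$, degree by degree. The functions $b_r$,
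  $r \in T$, are odd under $v \mapsto -v$. They are linearly independent,
  since only $b_r$ changes its value between two chambers that are adjacent
  along $H_r$. The remaining $b_w$ are the constant $1$ and, if $|S| = 2$,
  the functions $z, \dots, z^{m-1}$ on $\DD_S$. These are even and linearly
  independent. So the $|W|$ functions $b_w$ form a basis of $\CC W$. Both
  bases are conjugation bases, by Lemma~\ref{la:01} and
  Proposition~\ref{pro:2}, and the result follows from~\eqref{eq:ind}
  and~\eqref{eq:twist}.
\end{proof}

\begin{Remark}
  For $w = (st)^j$ the proof gives closed formulas, valid in every ambient
  group: $\widetilde{\psi}_w(g) = \theta(g)^j$ and
  $\widetilde{\varphi}_w(g) = \delta_L(g)\,\theta(g)^j$ for $g \in C_W(w)$.
\end{Remark}

\end{document}
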